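\documentclass[12pt,leqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{MainTheorem}{Main Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Stab}{Stab}
\def\git{/\!\!/}
\def\lto{\longrightarrow}

\title{Gulbrandsen--Halle--Hulek degeneration as a divisorial extraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\baselineskip 17pt
\parskip 5pt

\begin{abstract}
We give a short proof of Nagai's theorem that his degeneration of Hilbert
schemes of points is isomorphic to the one of Gulbrandsen, Halle and Hulek.
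The two models are obtained from one $\mathbb Q$-factorial variety by
extracting one and the same divisor.
\end{abstract}

\maketitle

\section*{Introduction}

When a smooth surface degenerates, one would like its Hilbert scheme of $n$
points to degenerate with singularities that are almost as mild. The relative
Hilbert scheme is too singular for this purpose, and better models have to be
constructed. Consider the local model
\[
S=\mathbb A^3\to C=\mathbb A^1,\qquad (x,y,z)\mapsto t=xy
\]
of a semistable degeneration of surfaces with no triple point.

Gulbrandsen, Halle and Hulek \cite{GHH} start from Li's expanded degeneration
$S[n]\to\mathbb A^{n+1}$, on which a torus $G[n]$ acts. Their model, the
\emph{GHH degeneration}, is the GIT quotient
$I^n_{S/C}=\Hilb^n(S[n]/\mathbb A^{n+1})^{ss}\git G[n]$. It comes with a
Hilbert--Chow morphism
\[
\Psi: I^n_{S/C}\lto \Sym^n(S[n]/\mathbb A^{n+1})^{ss}\git G[n].
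\]
Nagai \cite{N1} starts instead from a small toric resolution $\tilde Z^{(n)}$
of the fiber product $(S/C)^n$. His model is a projective crepant partial
resolution $\psi^{(n)}:Y^{(n)}\to Z^{(n)}=\tilde Z^{(n)}/\mathfrak S_n$.
The purpose of this article is to give a simpler proof of the following
result of Nagai (\cite{N2}, Theorem 4.3.1).

\begin{MainTheorem}[=Corollary \ref{sym}, Theorem \ref{comparison} and
Corollary \ref{stacks}]
The target of $\Psi$ is isomorphic to $Z^{(n)}$, and $\Psi$ is isomorphic to
$\psi^{(n)}$. In particular, $I^n_{S/C}\cong Y^{(n)}$ over $C$. This
isomorphism lifts to the natural smooth Deligne--Mumford stacks on both sides.
\end{MainTheorem}

The proof in \cite{N2} has two parts. The first identifies the target of
$\Psi$ by slicing a lattice polyhedron. The second matches $\Psi$ with
$\psi^{(n)}$ near every point, by means of slices and a combinatorial
comparison of stabilizer subgroups. Later, the semistable loci involved were
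treated in \cite{GHHZ}, \S3 and \cite{HHZ}, but we know of no other proof of
the comparison.

We replace the first part by writing down one invariant section. Its
non-vanishing locus is the product of $G[n]$ and a toric chart, and the
translates of this chart fill up the quotient because their union is proper
over the fiber product. The coordinates on the chart already appear in
\cite{N2}, \S4.5, where they are found after the quotient has been determined.
We avoid the second part altogether. Both $\Psi$ and $\psi^{(n)}$ restrict to
the ordinary Hilbert--Chow morphism over $t\neq0$, and we check that neither
contracts a divisor in the fiber $t=0$. So they have a single exceptional
divisor, the same for both, and this determines a projective birational
morphism to the $\mathbb Q$-factorial variety $Z^{(n)}$. The last principle is
well known for divisorial contractions (see \cite{K}, Lemma 3.4 and \cite{D},
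Proposition 1.4), and is applied to crepant models of other quotient
singularities in \cite{FL}.

We use no result of \cite{N2}. As in that paper, we take from \cite{GHH} and
\cite{N1} the constructions of the two models, including the stability
criterion of \cite{GHH}. We work over $\mathbb C$ and assume $n\geqslant2$;
for $n=1$ both models are $S$ itself.

\section{Birational morphisms with one exceptional divisor}

\subsection{Uniqueness of an extraction}
We begin with the principle just mentioned, in the form that we need.

\begin{lemma}\label{uniqueness}
Let $Z$ be a normal $\mathbb Q$-factorial variety and $Z^\circ\subset Z$ an
open subset. For $i=1,2$, let $\psi_i:Y_i\to Z$ be a projective birational
morphism from a normal variety. Assume that $\psi_i$ has exactly one
exceptional prime divisor $E_i$, and that $E_i$ meets $\psi_i^{-1}(Z^\circ)$.
If $Y_1$ and $Y_2$ are isomorphic over $Z^\circ$, then they are isomorphic
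over $Z$.
\end{lemma}

\begin{proof}
The ideal $\mathfrak a_m=\psi_{i*}\mathcal O_{Y_i}(-mE_i)\subset\mathcal O_Z$
$(m\geqslant0)$ consists of the functions that vanish to order at least $m$
along $E_i$. This condition can be tested over $Z^\circ$, so $\mathfrak a_m$
does not depend on $i$. Let us drop the index $i$ and prove that
$Y\cong\Proj_Z\bigoplus_m\mathfrak a_m$.

Take a $\psi$-ample Cartier divisor $A$. Passing to a multiple, we may assume
that $\psi_*A$ is Cartier. Then $A-\psi^*\psi_*A$ is $\psi$-ample and
exceptional, hence equal to $-dE$ for an integer $d$. Therefore
\[
Y\cong\Proj_Z\bigoplus_{m\geqslant0}\psi_*\mathcal O_Y(-mdE).
\]
If $d\leqslant 0$, every summand is $\mathcal O_Z$ because $Z$ is normal, and
we get $Y=Z$, a contradiction. So $d>0$, and the algebra above is a Veronese
subalgebra of $\bigoplus_m\mathfrak a_m$.
\end{proof}

\section{Self-product of an expanded degeneration and its quotient}

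\subsection{The small resolution $\tilde Z^{(n)}$}
Write $S=X\times\mathbb A^1$, where $X=\mathbb A^2$ has coordinates $(x,y)$.
The fiber product $(X/C)^n$ is the affine toric variety
$x_1y_1=\dots=x_ny_n=t$. Its torus has coordinates $(x_1,\dots,x_n,t)$, and in
the dual coordinates $(a_1,\dots,a_n,b)$ its cone is given by
$0\leqslant a_i\leqslant b$. This cone is subdivided into the
$\mathfrak S_n$-translates of
\[
0\leqslant a_1\leqslant\dots\leqslant a_n\leqslant b .
\]
The subdivision defines Nagai's resolution
$\tilde Z^{(n)\prime}\to(X/C)^n$. (The cone just displayed is $\delta^{(n)}$
of \cite{N2}, \S3.1, where the coordinates are
$(a_n;\,a_n-a_1,\dots,a_n-a_{n-1};\,b-a_n)$.) Thus $\tilde Z^{(n)\prime}$ is
proper over $(X/C)^n$, and is covered by the $\mathfrak S_n$-translates of the
affine space $U=\Spec\mathbb C[f_0,\dots,f_n]$, where
\begin{equation}\label{f}
f_0=x_1,\qquad f_k=\frac{x_{k+1}}{x_k}\quad(0<k<n),\qquad f_n=y_n .
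\end{equation}
We put $\tilde Z^{(n)}=\tilde Z^{(n)\prime}\times\mathbb A^n$, with coordinates
$z_1,\dots,z_n$ on the second factor, and
$Z^{(n)}=\tilde Z^{(n)}/\mathfrak S_n$. Being a finite quotient of a smooth
variety, $Z^{(n)}$ is normal and $\mathbb Q$-factorial (\cite{KM}, Lemma 5.16).

\subsection{The expanded degeneration $X[n]$}
Let $\mathbb A^{n+1}\to C$ be given by $t=t_1\cdots t_{n+1}$. We recall from
\cite{GHH}, \S1 that $X[n]$ is the flat family of curves over
$\mathbb A^{n+1}$ cut out in
$(X\times_C\mathbb A^{n+1})\times(\mathbb P^1)^n$ by
\begin{equation}\label{equations}
u_kv_{k-1}=t_k\,v_ku_{k-1}\qquad(1\leqslant k\leqslant n+1).
\end{equation}
Here $(u_k:v_k)$ is the coordinate on the $k$-th $\mathbb P^1$, and we set
$(u_0:v_0)=(1:x)$ and $(u_{n+1}:v_{n+1})=(y:1)$. We have
$S[n]=X[n]\times\mathbb A^1$. An element $(\tau_1,\dots,\tau_n)$ of
$G=G[n]=(\mathbb C^*)^n$ fixes $x,y,z$ and acts by
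\[
(u_k:v_k)\mapsto(\tau_ku_k:v_k),\qquad
t_k\mapsto\tau_k\tau_{k-1}^{-1}t_k\qquad(\tau_0=\tau_{n+1}=1).
\]
The \emph{GHH linearization} is the fractional linearization of
$\mathcal O(1,\dots,1)$ for which $\tau_k$ acts on $u_k$ with weight
$\frac k{n+1}$, on $v_k$ with weight $-\frac{n+1-k}{n+1}$, and trivially on
the other homogeneous coordinates.

For $1\leqslant k\leqslant n$, let $X_k\subset X[n]$ be the open subset
$u_kv_k\neq0$. On $X_k$ we can solve \eqref{equations} step by step in both
directions. With $w=u_k/v_k$, we find
\begin{equation}\label{solution}
\frac{u_l}{v_l}=t_{k+1}\cdots t_l\,w\quad(l\geqslant k),\qquad
\frac{v_l}{u_l}=\frac{t_{l+1}\cdots t_k}{w}\quad(l\leqslant k).
\end{equation}
Hence $X_k\cong\mathbb C^*\times\mathbb A^{n+1}$ with coordinates
$(w,t_1,\dots,t_{n+1})$, and on it we have $x=t_1\cdots t_k/w$ and
$y=t_{k+1}\cdots t_{n+1}w$.

\subsection{GIT quotient of the self-product}
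Let $W=(X[n]/\mathbb A^{n+1})^n$, and let $(u_{ik}:v_{ik})$ be the coordinate
$(u_k:v_k)$ of the $i$-th point. The line bundle $L=\mathcal O(1,\dots,1)$ on
$W$ is ample and inherits the GHH linearization. Consider the open subset
\[
V=X_1\times_{\mathbb A^{n+1}}\dots\times_{\mathbb A^{n+1}}X_n
\cong(\mathbb C^*)^n\times\mathbb A^{n+1}
\]
of $W$. It contains the locus $t\neq0$, and $W$ is flat over
$\mathbb A^{n+1}$, so $W$ is integral.

\begin{theorem}\label{quotient}
We have $W^{ss}=\bigcup_{s\in\mathfrak S_n}sV$. There is an
$\mathfrak S_n$-equivariant isomorphism
$W^{ss}\git G\cong\tilde Z^{(n)\prime}$ over $(X/C)^n$, and the quotient map
is a principal $G$-bundle.
\end{theorem}

\begin{proof}
Put $w_k=u_{kk}/v_{kk}$ for $1\leqslant k\leqslant n$, and $w_0=w_{n+1}=1$.
On $V$ we have $x_k=t_1\cdots t_k/w_k$ and $y_n=t_{n+1}w_n$, so the functions
\eqref{f} become
\[
f_k=t_{k+1}\frac{w_k}{w_{k+1}}\qquad(0\leqslant k\leqslant n).
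\]
Thus $(w_1,\dots,w_n,f_0,\dots,f_n)$ is another coordinate system on $V$.
The $f_k$ are invariant and $G$ acts by $w_k\mapsto\tau_kw_k$. In other words,
$V\cong G\times U$ equivariantly.

Next, consider the section
\[
\sigma=\prod_{k=1}^n\Big(u_{kk}^{\,k}\,v_{kk}^{\,n+1-k}
\prod_{i<k}v_{ik}^{\,n+1}\prod_{i>k}u_{ik}^{\,n+1}\Big)
\in H^0(W,L^{\otimes(n+1)}).
\]
For each $k$, it has degree $n(n+1-k)$ in $u_{1k},\dots,u_{nk}$ and degree
$nk$ in $v_{1k},\dots,v_{nk}$, so it is $G$-invariant. It vanishes outside $V$
because of the factors $u_{kk}v_{kk}$, and it vanishes nowhere on $V$ by
\eqref{solution}. Therefore $V\subset W^{ss}$, and $V$ is the full inverse
image of an affine open subset $V/G=U$ of $Q=W^{ss}\git G$.

Let $Q'\subset Q$ be the union of the $\mathfrak S_n$-translates of $U$. Both
$Q'$ and $\tilde Z^{(n)\prime}$ are separated varieties with function field
$\mathbb C(x_1,\dots,x_n,t)$, and they are covered by affine open subsets with
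the same coordinate rings. They are also glued in the same way, since in a
separated variety the ring of the intersection of two affine open subsets is
generated by the rings of these subsets. Hence $Q'=\tilde Z^{(n)\prime}$.

Finally, the invariant morphism $W^{ss}\to(X/C)^n$ factors through $Q$. As
$Q'$ is proper over $(X/C)^n$, it is closed in $Q$. But $Q$ is irreducible, so
$Q'=Q$, and all the assertions follow.
\end{proof}

\begin{corollary}\label{sym}
The semistable locus $\Sigma=\Sym^n(S[n]/\mathbb A^{n+1})^{ss}$ consists of
the cycles that can be written as $\sum_{k=1}^n(p_k,z_k)$ with $p_k\in X_k$.
Moreover, $\Sigma\git G\cong Z^{(n)}$ over $\Sym^n(S/C)$.
\end{corollary}

\begin{proof}
The symmetric product is $(W\times\mathbb A^n)/\mathfrak S_n$, and its
linearized line bundle descends from $L$. If a $G$-invariant section does not
vanish at a point of $W\times\mathbb A^n$, then the same holds for one of the
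elementary symmetric functions of its $\mathfrak S_n$-translates. Hence
$\Sigma=(W^{ss}\times\mathbb A^n)/\mathfrak S_n$ (cf.\ \cite{GHHZ}, Lemma 3.5).
The actions of $G$ and $\mathfrak S_n$ commute, so we may take the quotient by
$G$ first and apply Theorem \ref{quotient}.
\end{proof}

\section{Comparison of the Hilbert--Chow morphisms}

\subsection{Notation}
A superscript $\circ$ denotes restriction to $C^\circ=C\setminus\{0\}$. The
family $S^\circ\to C^\circ$ is trivial with fiber
$\mathbb C^*\times\mathbb A^1$, and $Z^{(n)\circ}=\Sym^n(S^\circ/C^\circ)$. Let
\[
\psi^\circ:\Hilb^n(S^\circ/C^\circ)\lto Z^{(n)\circ}
\]
be the ordinary Hilbert--Chow morphism. We need two theorems of Fogarty.
First, for a smooth family of surfaces, the relative Hilbert scheme of points
is smooth over the base, and reduced subschemes are dense in each of its
fibers \cite{F1}. Second, the Hilbert--Chow morphism of a smooth irreducible
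surface has exactly one exceptional prime divisor \cite{F2}. Hence so does
$\psi^\circ$.

We regard the discriminant
\[
D=\prod_{i\neq j}(z_i-z_j)
\]
as a function on every scheme over $\Sym^n(S/C)$. The group $\mathfrak S_n$
acts freely on $\tilde Z^{(n)}$ where $D\neq0$, so $Z^{(n)}$ is smooth there.

\subsection{The GHH degeneration}
Take a point of $\mathbb A^{n+1}$, let $i_1<\dots<i_r$ be the indices of its
vanishing coordinates, and put $i_0=1$ and $i_{r+1}=n+1$. The fiber of $X[n]$
over this point is a chain of curves $\Delta_0,\dots,\Delta_r$, numbered so
that $x$ is non-constant on $\Delta_0$. Let $\Delta_l'$ be the complement of
the nodes in $\Delta_l$. The stability criterion (\cite{GHH}, Theorem 2.10)
says the following:\footnote{In \cite{GHH} the family is projective. As in
\cite{N2}, we apply the criterion to $S$, which is open in such a family.
This does not affect the Hilbert--Mumford weights, since $G$ does not move the
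image of a subscheme in $S$.}
\begin{quote}
\emph{A subscheme of length $n$ in the corresponding fiber of $S[n]$ is
semistable if and only if it is stable, if and only if it has length
$i_{l+1}-i_l$ on $\Delta_l'\times\mathbb A^1$ for every $l$.}
\end{quote}
By \eqref{solution}, the fiber of $X_k$ is $\Delta_l'$ for
$i_l\leqslant k<i_{l+1}$. Comparing with Corollary \ref{sym}, we see that
$H=\Hilb^n(S[n]/\mathbb A^{n+1})^{ss}$ is the inverse image of $\Sigma$ under
the relative Hilbert--Chow morphism. We thus have a proper equivariant
morphism $h:H\to\Sigma$, and its quotient by $G$ is
\[
\Psi:I^n_{S/C}=H\git G\lto Z^{(n)}.
\]

\begin{proposition}\label{GHH side}
$I^n_{S/C}$ is a normal variety, and $\Psi$ is a projective birational
morphism that restricts to $\psi^\circ$. If $F$ is a component of the fiber
$t=0$ of $I^n_{S/C}$, then $D$ does not vanish identically on $F$, and $\Psi$
does not contract $F$.
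\end{proposition}

\begin{proof}
We have $S[n]^\circ=S^\circ\times_C(\mathbb C^*)^{n+1}\cong S^\circ\times G$
equivariantly. Hence $H^\circ\cong\Hilb^n(S^\circ/C^\circ)\times G$, and
$\Psi$ restricts to $\psi^\circ$. Semistable subschemes lie in the smooth locus
of $S[n]\to\mathbb A^{n+1}$, so $H$ is smooth over $\mathbb A^{n+1}$. As
$H^\circ$ is irreducible, so is $H$. Its GIT quotient is therefore a normal
quasi-projective variety.

The map $\Sigma\to Z^{(n)}$ sends closed invariant subsets to closed subsets,
also after any base change (\cite{GIT}, Chapter 1, \S2). Since $h$ is proper
and $H\to I^n_{S/C}$ is surjective, $\Psi$ is universally closed, and hence
projective.

A reduced subscheme acquires distinct $z$-coordinates when its points are
moved in the $z$-direction. So the locus $D\neq0$ is dense in every fiber of
$H\to\mathbb A^{n+1}$, and therefore in the fiber $t=0$ of $I^n_{S/C}$. Over
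this locus $h$ is an isomorphism, and hence so is $\Psi$.
\end{proof}

\subsection{Crepant partial resolutions of $Z^{(n)}$}
By \cite{N1}, Theorem 4.1, $Y^{(n)}$ is a normal variety and
$\psi^{(n)}:Y^{(n)}\to Z^{(n)}$ is a projective crepant birational morphism
that restricts to $\psi^\circ$. These properties are all that we need.

\begin{theorem}\label{comparison}
Let $\psi:Y\to Z^{(n)}$ be any projective crepant birational morphism from a
normal variety that restricts to $\psi^\circ$. Then $Y\cong I^n_{S/C}$ over
$Z^{(n)}$. In particular, $\psi^{(n)}$ is isomorphic to $\Psi$.
\end{theorem}

It remains to prove the counterpart of the last assertion of Proposition
\ref{GHH side}. We use the standard estimate for the poles of logarithmic
forms.

\begin{lemma}\label{crepant side}
If $F$ is a component of the fiber $t=0$ of $Y$, then $D$ does not vanish
identically on $F$, and $\psi$ does not contract $F$.
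\end{lemma}

\begin{proof}
The form
\[
\omega=dt\wedge\bigwedge_{k=1}^n\Big(\frac{dx_k}{x_k}\wedge dz_k\Big)
=\pm\,df_0\wedge\dots\wedge df_n\wedge dz_1\wedge\dots\wedge dz_n
\]
is $\mathfrak S_n$-invariant by the first expression. By the second, it has
neither zeros nor poles on $U\times\mathbb A^n$, hence on $\tilde Z^{(n)}$.
A non-trivial permutation acts non-trivially on both factors of
$\tilde Z^{(n)}$, so $\tilde Z^{(n)}\to Z^{(n)}$ is \'etale in codimension one.
Thus $\omega$ descends to a rational form on $Z^{(n)}$ whose divisor is zero.
As $\psi$ is crepant, its divisor on $Y$ is zero as well.

Let $\tilde Y$ be the normalization of $Y$ in the function field of
$\tilde Z^{(n)}$. The $z_k$ are regular on $\tilde Y$. Let $\nu$ be the order
along a prime divisor $\tilde F\subset\tilde Y$ lying over $F$, and $e$ the
ramification index. Then $\nu(\omega)=e-1$ and $\nu(t)\geqslant e$. For
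$i\neq j$ we have
\[
\frac{\omega}{t\,(z_i-z_j)}
=\pm\,\frac{dt}{t}\wedge\bigwedge_{k=1}^n\frac{dx_k}{x_k}
\wedge\frac{d(z_i-z_j)}{z_i-z_j}\wedge\bigwedge_{k\neq i}dz_k .
\]
At the generic point of $\tilde F$, with local equation $\varpi$, each
one-form on the right is a constant multiple of $d\varpi/\varpi$ plus a regular
form. So the product has at most a simple pole, and
\[
-1\leqslant\nu(\omega)-\nu(t)-\nu(z_i-z_j)\leqslant-1-\nu(z_i-z_j).
\]
Hence $\nu(z_i-z_j)=0$ for all $i\neq j$, which is the first assertion.

The generic point of $F$ therefore maps to the smooth locus of $Z^{(n)}$, where
$\omega$ generates the canonical bundle. Since $\omega$ does not vanish along
$F$, the morphism $\psi$ is \'etale at that point and does not contract $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
By Proposition \ref{GHH side} and Lemma \ref{crepant side}, each of $\Psi$ and
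$\psi$ has exactly one exceptional prime divisor, namely the closure of the
exceptional divisor of $\psi^\circ$. Now apply Lemma \ref{uniqueness} to
$Z^{(n)\circ}\subset Z^{(n)}$.
\end{proof}

\subsection{Orbifold structures}
Each model is the coarse moduli space of a smooth separated Deligne--Mumford
stack. For $I^n_{S/C}$ this is $\mathscr I^n_{S/C}=[H/G]$. For $Y^{(n)}$ it is
the stack $\mathscr Y^{(n)}$ defined by Nagai's charts (see \cite{N2}, \S4.4).
Over a neighborhood of the image of a point $\tilde q\in\tilde Z^{(n)}$, it is
the quotient stack of a smooth space by the finite group
\[
G(\tilde q)=\Stab_{\mathfrak S_n}(\tilde q)/\Stab^0_{\mathfrak S_n}(\tilde q).
\]
Here $\Stab^0_{\mathfrak S_n}(\tilde q)$ consists of those
$s\in\Stab_{\mathfrak S_n}(\tilde q)$ for which all the ratios $x_{s(i)}/x_i$
take the value $1$ at $\tilde q$.

A smooth separated Deligne--Mumford stack is called \emph{canonical} if the
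map to its coarse moduli space is an isomorphism in codimension one. Every
isomorphism between the coarse moduli spaces of two canonical stacks lifts to
an isomorphism of the stacks (\cite{FMN}, \S4.1, Theorem 4.6 and its corollary).

\begin{corollary}\label{stacks}
The isomorphism $I^n_{S/C}\cong Y^{(n)}$ lifts to an isomorphism
$\mathscr I^n_{S/C}\cong\mathscr Y^{(n)}$.
\end{corollary}

\begin{proof}
The locus $t=D=0$ has codimension at least two in $I^n_{S/C}\cong Y^{(n)}$ by
Proposition \ref{GHH side}. So it suffices to see that both stacks have
trivial stabilizers outside this locus.

Suppose $t\neq0$. Then $G$ acts freely already on the base. Also the $x_i$ are
non-zero at $\tilde q$, so a permutation fixing $\tilde q$ satisfies
$x_{s(i)}/x_i=1$ there, and $G(\tilde q)$ is trivial.

Suppose $D\neq0$. Then $\Stab_{\mathfrak S_n}(\tilde q)$ is trivial. An element
of $G$ that fixes a semistable cycle with distinct $z$-coordinates fixes each
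of its points. It thus fixes a point of $W^{ss}$, and is trivial by Theorem
\ref{quotient}.
\end{proof}

\begin{thebibliography}{GHHZ}

\bibitem[D]{D} T. Ducat,
\emph{Divisorial extractions from singular curves in smooth 3-folds, I},
arXiv:1403.7614.

\bibitem[FL]{FL} L. Fan and H. Li,
\emph{Resolutions of linear $p$-cyclic quotient singularities},
arXiv:2609.07182.

\bibitem[FMN]{FMN} B. Fantechi, \'E. Mann and F. Nironi,
\emph{Smooth toric Deligne--Mumford stacks},
J. Reine Angew. Math. \textbf{648} (2010), 201--244.

\bibitem[F1]{F1} J. Fogarty,
\emph{Algebraic families on an algebraic surface},
Amer. J. Math. \textbf{90} (1968), 511--521.

\bibitem[F2]{F2} J. Fogarty,
\emph{Algebraic families on an algebraic surface, II. The Picard scheme of the
punctual Hilbert scheme}, Amer. J. Math. \textbf{95} (1973), 660--687.

\bibitem[GHH]{GHH} M. G. Gulbrandsen, L. H. Halle and K. Hulek,
\emph{A GIT construction of degenerations of Hilbert schemes of points},
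Doc. Math. \textbf{24} (2019), 421--472.

\bibitem[GHHZ]{GHHZ} M. G. Gulbrandsen, L. H. Halle, K. Hulek and Z. Zhang,
\emph{The geometry of degenerations of Hilbert schemes of points},
J. Algebraic Geom. \textbf{30} (2021), 1--56.

\bibitem[HHZ]{HHZ} L. H. Halle, K. Hulek and Z. Zhang,
\emph{Relative VGIT and an application to degenerations of Hilbert schemes},
Michigan Math. J. \textbf{73} (2023), 67--96.

\bibitem[K]{K} M. Kawakita,
\emph{Divisorial contractions in dimension three which contract divisors to
smooth points}, Invent. Math. \textbf{145} (2001), 105--119.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori,
\emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[MFK]{GIT} D. Mumford, J. Fogarty and F. Kirwan,
\emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

\bibitem[N1]{N1} Y. Nagai,
\emph{Symmetric products of a semistable degeneration of surfaces},
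Math. Z. \textbf{289} (2018), 1143--1168; arXiv:1609.02306.

\bibitem[N2]{N2} Y. Nagai,
\emph{Gulbrandsen--Halle--Hulek degeneration and Hilbert--Chow morphism},
Pure Appl. Math. Q. \textbf{17} (2021); arXiv:1709.01240.
We follow the numbering of the arXiv version.

\end{thebibliography}

\end{document}
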